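\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Sn{\mathbb{S}^{n-1}}
\newcommand\Sch{\mathcal{S}}
\newcommand\Cc{C_c^\infty}
\newcommand\supp{\operatorname{supp}}
\newcommand\Op{\operatorname{Op}}
\newcommand\WF{\operatorname{WF}}
\newcommand\WFh{\WF_h}
\newcommand\WFX{\WF_{\mathcal X}}
\newcommand\ep{\epsilon}
\newcommand\pa{\partial}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The many-body scattering matrix]
{Singularities of the many-body scattering matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem that the free-to-free S-matrix of
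a many-body Hamiltonian moves wave front sets by the broken geodesic flow
on $\Sn$ at time $\pi$, when the interactions are polyhomogeneous symbols
of order $-1$ and the subsystems have no bound states. Only the ordinary
semiclassical calculus is used. In logarithmic polar coordinates around a
collision plane the rescaled potential is an ordinary symbol, and a twisted
commutator removes the angular Laplacian. One scalar commutator estimate
then covers both normal and tangential incidence.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the main theorem of
Vasy \cite{V}, which locates the singularities of the free-to-free S-matrix
of a many-body Hamiltonian. For two-body type problems the corresponding
result is due to Melrose and Zworski \cite{MZ}, and for three bodies to Vasy
\cite{V3}; bound states of subsystems were later included in \cite{VB}.
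The proofs in \cite{V3,V,VB} rest on a pseudo-differential algebra with
operator-valued symbols, as does recent related work such as \cite{EMQV}.
We show that for the theorem of \cite{V} the textbook semiclassical
calculus \cite[Chapters~4 and 8]{Z} is enough.

We first fix the notation. Let $\mathcal X=\{X_a\}$ be a finite family of
subspaces of $\R^n$, closed under intersection and containing $X_0=\R^n$
and $X_1=\{0\}$. We take $n\geq2$, as there is nothing to prove for $n=1$.
Put $X^a=X_a^\perp$ and write $x=(x_a,x^a)$. The sets
$X_a'=X_a\setminus\bigcup_{X_b\not\supset X_a}X_b$ partition $\R^n$, and we
let $C_a=X_a\cap\Sn$, $C_a'=X_a'\cap\Sn$. With $\Delta\geq0$, the
Hamiltonian and its subsystems are
\[
H=\Delta+V,\quad V=\sum_{b\neq0}V_b(x^b),\qquad
H^a=\Delta_{X^a}+\sum_{b\neq 0,\ X_b\supset X_a}V_b\quad\text{on }L^2(X^a),
\]
where each $V_b\in S^{-1}_{\mathrm{phg}}(X^b)$ is real. We fix an energy
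$\lambda=k^2$, $k>0$.

Let $x=r\omega$ be polar coordinates, and let
$\alpha(\omega)=\lim_{r\to\infty}rV(r\omega)/2k$ for $\omega\in C_0'$. We
call a smooth function an \emph{outgoing} ($+$) or \emph{incoming} ($-$)
\emph{wave with amplitude} $g\in C^\infty(C_0')$ if over $C_0'$ it has the
form
\[
e^{\pm i(kr-\alpha\log r)}r^{-(n-1)/2}\bigl(g(\omega)+c(r,\omega)\bigr),
\]
where $c$ is a symbol of order $-1/2$. This means that all derivatives
$(r\pa_r)^j\pa_\omega^\beta c$ are $O(r^{-1/2})$ as $r\to\infty$, locally
uniformly in $\omega$. We quote three results of many-body theory. All of
them predate \cite{V} and hold with or without bound states.
\begin{enumerate}
\item[(A)] $H$ has no positive eigenvalues \cite{FH}.
\item[(B)] $R(\lambda+i0)=\lim_{\ep\downarrow0}(H-\lambda-i\ep)^{-1}$ exists
as a bounded operator from $\langle x\rangle^{-1}L^2$ to
$\langle x\rangle L^2$ \cite{PSS,FH}.
\item[(C)] If $f\in\Sch(\R^n)$, then $R(\lambda+i0)f$ is an outgoing wave
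\cite{VA}.
\end{enumerate}

The last two are needed in order to define the S-matrix. By a
\emph{model wave} we mean a wave $v$, supported in the cone over a compact
subset of $C_0'$, with $(H-\lambda)v\in\Sch$. Each $g\in\Cc(C_0')$ is the
amplitude of an incoming model wave $v$, unique modulo $\Sch$; see
Section~\ref{sec:S}. The Poisson operator sends $g$ to the generalized
eigenfunction
\begin{equation}\label{eq:Poisson}
u=v-R(\lambda+i0)(H-\lambda)v,
\end{equation}
and $S(\lambda)g\in C^\infty(C_0')$ is the amplitude of the outgoing wave
$u-v$. This is the operator $S_{00}(\lambda)$ of \cite{V}.

A \emph{broken geodesic} is a continuous curve $\gamma$ in $\Sn$, made of
finitely many unit speed arcs of great circles, such that at a point of
$C_a'$ the jump of $\gamma'$ is orthogonal to $TC_a$. We identify vectors
and covectors by the metric.

\begin{thm*}[Vasy]
Assume that $H^a$ has no $L^2$ eigenvalues for $a\neq0,1$, and let
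$\lambda>0$. Then $S(\lambda)$ has a continuous extension
$\mathcal E'(C_0')\to\mathcal D'(C_0')$. If
$(\omega',\eta')\in\WF(S(\lambda)g)$ and $|\eta'|=1$, then there is a broken
geodesic $\gamma$ on $[0,\pi]$ with
\[
(\gamma(0),\gamma'(0))\in\WF(g),\qquad
(\gamma(\pi),\gamma'(\pi))=(\omega',\eta').
\]
\end{thm*}

This inclusion is the sense in which the broken geodesic flow gives the wave
front relation in \cite{V}. The operator $H=H^1$ may itself have eigenvalues.
We also obtain propagation of singularities for generalized eigenfunctions
(Corollary~\ref{cor:eig}). The further generalization in \cite{V} to
asymptotically Euclidean manifolds is not considered here.

Our approach is to set $y=hx$ and to study the Schr\"odinger equation as
$h\to0$. The potential $V(y/h)$ is not a semiclassical symbol in $y$. Near
$X_a'$, however, it is one in the variables $y_a$ and $\log|y^a|$, with the
direction of $y^a$ as a parameter. We commute with operators $Q$ acting in
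these variables only. With $r=|y^a|$ and $P$ the Schr\"odinger operator, the
angular Laplacian cancels exactly from the twisted commutator
\[
P\,(rQr^{-1})-(r^{-1}Qr)\,P.
\]
What remains is a scalar pseudo-differential operator. Its symbol is that of
free motion, apart from a term of the size of the potential, and the absence
of bound states makes this term small on approximate solutions. We therefore
need no many-body calculus, no indicial operators and no operator square
roots. A single estimate replaces the separate normal and tangential ones,
and an elementary lemma replaces the theory of generalized broken
bicharacteristics. Finally, we test $S(\lambda)$ on spherical waves with
distant centers. Beyond (B) and (C), this requires neither estimates at the
radial sets nor a parametrix for the Poisson operator on distributions.

Several ingredients come from earlier work. The variables $|y^a|^2$ and
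$y^a\cdot\xi^a$ correspond to those from which the commutants of \cite{V}
are built. Our operators $Q$ are semiclassical b-operators in the sense of
Melrose, cf.\ \cite[Section~18.3]{Hor}. Such operators serve as commutants in
\cite{VC,GW}, and multiplying by powers of $r$ to isolate the angular
Laplacian is standard on cones. The iteration in
Proposition~\ref{prop:max} is H\"ormander's, and we pass from it to
invariance under a flow by Bony's argument \cite{B}. Lemma~\ref{lem:small}
is a form of the induction of Froese and Herbst \cite{FHM}. Broken rays are
studied as a billiard system in \cite{FKM}, and a time-dependent
semiclassical approach to the two-body type theorem was given by Ito and
Nakamura \cite{IN}.

Section~\ref{sec:rays} treats broken rays and the effect of the absence of
bound states. The twisted commutator is computed in Section~\ref{sec:comm},
and Section~\ref{sec:WF} relates our operators to wave front sets. The
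propagation theorem is proved in Section~\ref{sec:prop}. We apply it to the
resolvent in Section~\ref{sec:res} and to the S-matrix in
Section~\ref{sec:S}.

\section{The Hamiltonian and broken rays}\label{sec:rays}
We work with polygonal paths in $\R^n$, and project them to the sphere only
at the end.

\begin{Def}
A \emph{broken ray} is a continuous curve $y(t)$ in $\R^n$, piecewise affine
with finitely many pieces on each compact interval, whose momentum
$\xi=\dot y/2$ has length $k$, and such that $\xi_a$ does not jump at any
time at which $y(t)\in X_a'$.
\end{Def}

At a break the jump of $\xi$ is orthogonal to $y$. Thus $y\cdot\xi$ is
continuous, and
\begin{equation}\label{eq:virial}
y\cdot\xi-2\lambda t\ \text{ is constant},\qquad
|y|^2-4\lambda t^2\ \text{ is affine in }t.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $y$ be a continuous curve on an interval $J$. If $y$ is a uniform limit
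of broken rays on each compact interval in the interior of $J$, then it is a
broken ray on $J$.
\end{lemma}

\begin{proof}
The curve is $2k$-Lipschitz and $|y|^2-4\lambda t^2$ is affine. Let
$t_0\in J$ and $y_0=y(t_0)\in X_a'$. A small ball around $y_0$ meets only
planes $X_b\supset X_a$, so $\xi_a$ is constant along any broken ray in it.
Hence $y_a(t)$ is affine near $t_0$. There
$|y-y_0|^2=|y|^2-2y_0\cdot y_a+|y_0|^2$ is a quadratic polynomial with leading
coefficient $4\lambda$, and it is $O((t-t_0)^2)$. So
$|y(t)-y_0|=2k|t-t_0|$. Equality in the Lipschitz bound forces $y$ to be
affine, with speed $2k$, on each side of $t_0$. By compactness the number of
breaks is locally finite.
\end{proof}

\begin{lemma}\label{lem:sphere}
Suppose that a broken ray on $\R$ runs along $\eta+\R\omega$ in the direction
$-\omega$ for $t\ll0$, and along $-\eta'+\R\omega'$ in the direction $\omega'$
for $t\gg0$, where $\omega,\omega'\in\Sn$, $\eta\perp\omega$ and
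$\eta'\perp\omega'$. Then $|\eta|=|\eta'|=:d$. If $d>0$, there is a broken
geodesic of length $\pi$ from $(\omega,\eta/d)$ to $(\omega',\eta'/d)$.
\end{lemma}

\begin{proof}
The squared distance from $0$ to the line of motion is
$|y|^2-(y\cdot\xi)^2/\lambda$. It is continuous at the breaks, hence equal to
a constant $d^2$. After a shift of time, $|y|^2=d^2+4\lambda t^2$. If $d>0$,
then $y/|y|$ runs along arcs of great circles with speed $2kd/|y|^2$, whose
integral over $\R$ is $\pi$. At a break in $X_a'$ its velocity jumps by a
vector in $X^a$. In terms of arc length $s$, the first arc is
$\omega\cos s+(\eta/d)\sin s$ and the last is
$\omega'\cos(s-\pi)+(\eta'/d)\sin(s-\pi)$.
\end{proof}

From now on we assume the hypothesis of the Theorem. It enters only through
the next lemma. Let $m(x)=\sum_{b\neq0}\langle x^b\rangle^{-1}$, so that
$|V|\leq Cm$. Unlabelled norms are $L^2$ norms.

\begin{lemma}\label{lem:small}
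For every $\ep>0$ there is $C_\ep$ such that
\begin{equation}\label{eq:small}
\|mv\|\leq\ep\|v\|+C_\ep\|(H-E)v\|,\qquad
v\in H^2(\R^n),\quad|E-\lambda|\leq\lambda/2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove this with $m$ replaced by the indicator function $1_b$
of $\{|x^b|\leq r_0\}$, for all $b\neq0$ and all $r_0$. We first show that
\begin{equation}\label{eq:small-b}
\|1_bv\|\leq\ep\|v\|+C_\ep\|(\Delta_{X_b}+H^b-E)v\|.
\end{equation}
After a Fourier transform in $x_b$, this follows from the same inequality on
$X^b$ for $H^b-E'$, uniformly in $E'=E-|\xi_b|^2$. If that failed, there
would be unit vectors $v_j$ with $\|1_bv_j\|\geq\ep$ and
$(H^b-E_j')v_j\to0$. As $H^b$ is bounded below, the $E_j'$ are bounded, and
so $v_j$ is bounded in the Sobolev space $H^2(X^b)$. By Rellich's theorem a
subsequence has a nonzero weak limit, which is an eigenfunction of $H^b$.
This contradicts the hypothesis if $b\neq1$, and (A) if $b=1$.

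We now use induction on $\dim X_b$; for $X_b=\{0\}$ we are done. Take
$\kappa\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$, and let $\chi=\prod_{X_c\not\supset X_b}\kappa(|x^c|/M)$ with
$M\geq1$. The potentials omitted from $H^b$ are $O(1/M)$ on $\supp\chi$, and
so are the derivatives of $\chi$. Thus
\[
\|(\Delta_{X_b}+H^b-E)\chi v\|\leq C\|(H-E)v\|+CM^{-1}\|v\|.
\]
For large $M$, \eqref{eq:small-b} gives the required bound for $1_b\chi v$.
The support of $1_b(1-\chi)$ lies within a bounded distance of the planes
$X_b\cap X_c$ with $X_c\not\supset X_b$. These have smaller dimension, so the
inductive hypothesis bounds $1_b(1-\chi)v$.
\end{proof}

We now rescale by $y=hx$ and add a time variable $t$, with semiclassical dual
$\tau$. Let $V_h(y)=V(y/h)$, $m_h(y)=m(y/h)$ and
\[
H_h=h^2\Delta_y+V_h,\qquad P_0=hD_t+h^2\Delta_y-\lambda,\qquad P=P_0+V_h.
\]
The characteristic set of $P_0$ is $\Sigma=\{\tau+|\xi|^2=\lambda\}$. A
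Fourier transform in $t$ turns \eqref{eq:small} into
\begin{equation}\label{eq:small-t}
\|m_hv\|\leq\ep\|v\|+C_\ep\|Pv\|+C\|1_{\{|\tau|\geq\lambda/2\}}(hD_t)v\|,
\end{equation}
valid uniformly in $h$ whenever $v$ and $Pv$ lie in $L^2(\R^{1+n})$.

\section{Tangential operators and commutators}\label{sec:comm}
In this section we work near a fixed $y_0\in X_a'$, in a ball
$B=\{|y-y_0|<\delta_0\}$ whose closure meets only planes $X_b\supset X_a$.
On $B$ we have
\begin{equation}\label{eq:split}
V_h=V_h^a(y^a)+hI_h(y),
\end{equation}
where $V^a_h$ is the sum of the terms $V_b(y^b/h)$ with $X_b\supset X_a$, and
$I_h$ is bounded in $\Cc(\R^n)$.

Write $y^a=r\omega^a$ with $r=e^\ell=|y^a|$, and let $n^a=\dim X^a$.
Multiplication by $r^{n^a/2}$ identifies $L^2(\R^{1+n})$ with
$L^2(dt\,dy_a\,d\ell\,d\omega^a)$. Under this identification
\begin{equation}\label{eq:polar}
h^2\Delta_{y^a}=r^{-1}\bigl((hD_\ell)^2+\Lambda\bigr)r^{-1},\qquad
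\Lambda=h^2\bigl(\Delta_{\omega^a}+(n^a-2)^2/4\bigr).
\end{equation}
Let $\sigma$ be dual to $\ell$. A \emph{tangential operator} $\Op_a(c)$ is
the left semiclassical quantization, in the variables $(t,y_a,\ell)$, of a
symbol $c(t,y_a,\ell,\tau,\xi_a,\sigma)$ which is bounded with all its
derivatives. The symbol may depend on $h$ and, continuously, on the parameter
$\omega^a$, with uniform bounds. The usual theorems on boundedness, products
and adjoints apply for each $\omega^a$, uniformly. Since
$\pa_\ell=y^a\cdot\pa_{y^a}$, test functions of $y$ or of $(t,y)$ are such
symbols. So is $V_h^a$, because
\begin{equation}\label{eq:Vsymb}
|\pa_\ell^jV_h^a|\leq C_jm_h\quad\text{for all }j\geq0.
\end{equation}

Let $Z$ be the vector space with coordinates
$z=(t,y_a,\nu,\tau,\xi_a,\sigma)$, and define
\[
\zeta:T^*\R^{1+n}\to Z,\qquad
\zeta(t,y,\tau,\xi)=(t,y_a,|y^a|^2,\tau,\xi_a,y^a\cdot\xi^a).
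\]
This map is proper on $\Sigma$. It sends the free trajectories
$s\mapsto(t+s,y+2s\xi,\tau,\xi)$ in $\Sigma$ to integral curves of
\[
L=\pa_t+2\xi_a\cdot\pa_{y_a}+4\sigma\pa_\nu
+2(\lambda-\tau-|\xi_a|^2)\pa_\sigma.
\]
Setting $\nu=e^{2\ell}$, so that $\pa_\ell=2\nu\pa_\nu$, we regard Schwartz
functions on $Z$ as tangential symbols. For compact $K\subset Z$, let
$\Psi(K)$ consist of the operators which, for every $N$, differ by $O(h^N)$
in norm from a tangential operator whose symbol vanishes for $z\notin K$.
This class is stable under adjoints and under products with tangential
operators.

Let $Z_B=\{|y_a-y_0|^2+|\nu|<\delta_0^2\}$ and $q\in\Cc(Z_B)$. Write
\[
q=\int\hat q(t,y_a,\nu;t',y',s)\,e^{i(t'\tau+y'\cdot\xi_a+s\sigma)}
\,dt'\,dy'\,ds,
\]
and fix $\beta\in\Cc((-1,1))$ equal to $1$ near $0$. For $j=0,\pm1$ put
\begin{equation*}\begin{split}
Q_jv(t,y)=\int&\hat q(t,y_a,|y^a|^2;t',y',s)\,\beta(hs)(1+hs)^{-j}\\
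&\times v\bigl(t+ht',\,y_a+hy',\,(1+hs)y^a\bigr)\,dt'\,dy'\,ds.
\end{split}\end{equation*}
Then $Q_j=r^jQ_0r^{-j}$, and $Q_j$ maps $\Cc(\R^{1+n})$ to $\Cc(\R\times B)$.
If $a=0$, everything involving $y^a$, $\nu$ or $\sigma$ is omitted, and each
$Q_j$ is the ordinary left quantization $\Op(q)$.

By a \emph{perturbation} of $q$ we mean a function with an asymptotic
expansion $q+hq^{(1)}+h^2q^{(2)}+\cdots$ in $\Sch(Z)$, all of whose terms are
supported in $\supp q$.

\begin{lemma}\label{lem:Q}
There are perturbations $q_j'$ and $q_j''$ of $q$ such that
\[
Q_j=\Op(q_j'\circ\zeta)=\Op_a(q_j''),\qquad
q_j''=q_0''+ijh\,\pa_\sigma q+O(h^2).
\]
In particular $Q_j\in\Psi(\supp q)$.
\end{lemma}

\begin{proof}
To find $q_j'$, apply $Q_j$ to $e^{i(t\tau+y\cdot\xi)/h}$. To find $q_j''$,
replace $1+hs$ by $e^{hs}$, so that the dilation becomes translation of
$\ell$ by $hs$. Displaying only the variable $s$, we obtain
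\begin{align*}
\hat q_j'(s)&=\hat q(s)\,\beta(hs)(1+hs)^{-j},\\
\hat q_j''(s)&=\hat q\bigl((e^{hs}-1)/h\bigr)\,\beta(e^{hs}-1)\,
e^{(1-j-n^a/2)hs}.
\end{align*}
On the supports $hs$ is bounded and $(e^{hs}-1)/h$ is comparable to $s$. So
both expressions are smooth in $h\in[0,1]$ with values in Schwartz functions.
Their Taylor coefficients at $h=0$ arise from $\hat q$ by applying polynomials
in $s$ and $\pa_s$, and these operations do not enlarge $\supp q$. The formula
for $q_j''-q_0''$ follows from $\hat q_j''=e^{-jhs}\hat q_0''$.
\end{proof}

\begin{prop}\label{prop:comm}
Let $W=(2+\pa_\ell)V_h^a$. There is $T\in\Psi(\supp q)$ such that, on
$\Cc(\R^{1+n})$,
\begin{equation}\label{eq:comm}
\frac ih\,(PQ_1-Q_{-1}P)=\Op_a(Lq)-W\Op_a(\pa_\sigma q)+hT.
\end{equation}
\end{prop}

\begin{proof}
The two sides of \eqref{eq:split} differ by a bounded function vanishing on
$B$, whose products with $Q_{\pm1}$ are $O(h^\infty)$ in norm. So we may use
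\eqref{eq:split} everywhere. Both sides of \eqref{eq:comm} map test functions
to $L^2$ functions, so it is enough to compute in $r>0$. Let
$A=hD_t+h^2\Delta_{y_a}+V_h^a+hI_h-\lambda$. Since $\Lambda$ commutes with
$Q_0$, \eqref{eq:polar} gives
\[
PQ_1-Q_{-1}P=(AQ_1-Q_{-1}A)+r^{-1}[(hD_\ell)^2,Q_0]\,r^{-1}.
\]
By Lemma~\ref{lem:Q}, $i/h$ times the first term is a tangential operator
with principal symbol
\[
\pa_tq+2\xi_a\cdot\pa_{y_a}q-(\pa_\ell V_h^a)\pa_\sigma q
-2(\tau+|\xi_a|^2+V_h^a-\lambda)\pa_\sigma q.
\]
For the second term we have the exact formula
\[
[(hD_\ell)^2,Q_0]=\Op_a\bigl((-2ih\sigma\pa_\ell-h^2\pa_\ell^2)q_0''\bigr)
=-4ih\,r^2\Op_a(c),
\]
where $c=\sigma\pa_\nu q_0''-ih\,\pa_\nu(\nu\pa_\nu q_0'')$. Thus $i/h$ times
the second term is $4r\Op_a(c)r^{-1}$. Conjugation by $r$ multiplies $\hat c$
by $e^{-hs}$, and $hs$ is bounded on $\supp\hat c$. The result is tangential,
with principal symbol $4\sigma\pa_\nu q$. All further terms in these
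expansions are supported in $\supp q$.
\end{proof}

\section{The wave front set}\label{sec:WF}
We next compare tangential operators with the usual semiclassical cutoffs.
The parameter $h$ runs through an arbitrary sequence tending to $0$. A family
$u=u_h$ of smooth functions is \emph{tempered} if each derivative is
polynomially bounded in $1/h$ on each compact set. It is \emph{negligible} if
$\|u\|=O(h^\infty)$.

\begin{Def}\label{def:WF}
Let $u$ be tempered on $\R^{1+n}$ and let $\rho_0=(t_0,y_0,\tau_0,\xi_0)$,
$y_0\in X_a'$. As usual, $\rho_0\notin\WFh(u)$ if $\theta(hD)\chi u$ is
negligible for some test functions $\chi(t,y)$ and $\theta(\tau,\xi)$ equal to
$1$ near $(t_0,y_0)$ and $(\tau_0,\xi_0)$. We write $\rho_0\notin\WFX(u)$ if
this holds with $\theta$ a test function of $(\tau,\xi_a)$ alone. For families
on $\R^n$ we omit $t$ and $\tau$.
\end{Def}

Two points over $X_a'$ are \emph{equivalent} if they differ only in $\xi^a$.
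The set $\WFX(u)$ is a union of equivalence classes. By the ordinary calculus,
the cutoffs may be replaced by any others supported where the original ones
are locally $1$. It follows that $\WFX(u)$ contains $\WFh(u)$, with equality
over $X_0'$. It also follows that $\WFX(u)$ is closed, since points near
$X_a'$ lie in sets $X_b'$ with $X_b\supset X_a$.

For the rest of this section and in Proposition~\ref{prop:max}, fix a tempered
family $u$ and a point
\begin{equation}\label{eq:setting}
\rho_0=(t_0,y_0,0,\xi_0)\notin\WFX(Pu),\qquad y_0\in X_a'.
\end{equation}
Put
\[
F=\WFh(u)\cap\Sigma.
\]
After multiplying $u$ by a cutoff equal to $1$ near $(t_0,y_0)$, we may assume
that it is supported in a fixed compact subset of $\R\times B$.

Let $\Omega\subset Z$ be the set on which all coordinates but $\sigma$ differ
from those of $\zeta(\rho_0)$ by less than $\delta$. We take $\delta<\lambda/2$
so small that $\Omega\subset Z_B$, and that near $\zeta^{-1}(\Omega)$ both the
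cutoff just applied and the cutoffs $\chi,\theta$ of Definition~\ref{def:WF}
for $Pu$ equal $1$. Then $\zeta^{-1}(\Omega)$ is disjoint from $\WFX(Pu)$.
Since $\theta(hD)\chi$ is tangential, we also have
\begin{equation}\label{eq:Pu}
TPu\text{ is negligible if }T\in\Psi(K),\ K\subset\Omega.
\end{equation}

We say that $u$ is $O(h^\mu)$ on an open set $U\subset\Omega$ if
$\|Tu\|=O(h^\mu)$ for all compact $K\subset U$ and $T\in\Psi(K)$. This is a
local property, by a partition of unity, and it holds on $\Omega$ for some
$\mu$. It implies $\langle Tu,u\rangle=O(h^{2\mu})$, since
$T=\Op_a(c)^*T+O(h^\infty)$ if $c\in\Cc(U)$ equals $1$ near $K$.

\begin{lemma}\label{lem:loc}
Suppose that $u$ is $O(h^\mu)$ on $U$. Let $q\in\Cc(U)$ be real, and put
$v=Q_{-1}^*u$.
\begin{enumerate}
\item[(i)] We have $\|Pv\|=O(h^{\mu+1})$, and
$\|m_hv\|\leq\ep\|v\|+C_\ep h^{\mu+1}$ for all $\ep>0$.
\item[(ii)] If $\|v\|=O(h^{\mu+1/2})$, then $u$ is $O(h^{\mu+1/2})$ on
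$\{q\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, \eqref{eq:comm} gives $Pv=Q_1^*Pu+hT'u$ as distributions, with
$T'\in\Psi(\supp q)$. Now (i) follows from \eqref{eq:Pu} and
\eqref{eq:small-t}. The last term in \eqref{eq:small-t} is $O(h^\infty)$
because $|\tau|<\lambda/2$ on $\supp q$. For (ii), division of symbols writes
any $T\in\Psi(K)$, $K\subset\{q\neq0\}$, as $T_1Q_{-1}^*+hT_2$ with
$T_1,T_2\in\Psi(K)$.
\end{proof}

\begin{lemma}\label{lem:compare}
The family $u$ is $O(h^\infty)$ on an open set $U\subset\Omega$ if and only if
$U\cap\zeta(F)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $u$ is $O(h^\infty)$ on $U$ and $\zeta(\rho)\in U$. Choose
$q\in\Cc(U)$ and a test function $\theta(\tau,\xi)$ with
$(q\circ\zeta)\theta\neq0$ at $\rho$. Then
$Q_0\theta(hD)=\Op((q_0'\circ\zeta)\theta)$ has a Schwartz symbol and is
elliptic at $\rho$. Its adjoint maps $u$ to a negligible family, so
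$\rho\notin\WFh(u)$.

Conversely, suppose that $U\cap\zeta(F)=\emptyset$ and that $u$ is $O(h^\mu)$
on $U$. Let $q$ and $v$ be as in Lemma~\ref{lem:loc}, and let
$\phi\in\Cc(\R)$ be real and equal to $1$ near $0$. The ordinary symbol of
$Q_{-1}\phi(P_0)$ is $(q_{-1}'\circ\zeta)\,\phi(\tau+|\xi|^2-\lambda)$. It has
an expansion in Schwartz functions whose terms are supported in one compact
set, and this set misses $\WFh(u)$ if $\supp\phi$ is small enough. Hence
$\phi(P_0)v$ is negligible, and
\begin{equation}\label{eq:ell}
\|v\|\leq C\|P_0v\|+O(h^\infty)\leq C\|Pv\|+C'\|m_hv\|+O(h^\infty).
\end{equation}
Lemma~\ref{lem:loc}(i) gives $\|v\|=O(h^{\mu+1})$. As $q$ is arbitrary, $u$ is
$O(h^{\mu+1/2})$ on $U$, and we iterate.
\end{proof}

The same argument, without the localization in $\sigma$, gives elliptic
regularity.

\begin{lemma}\label{lem:ell}
If $\rho_0\in\WFX(u)$, then $F$ contains a point equivalent to $\rho_0$.
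\end{lemma}

\begin{proof}
If it does not, then by compactness $\zeta^{-1}(\Omega)\cap F=\emptyset$ for
small $\delta$. Let $v=\Theta\chi u$, where $\Theta=\theta(hD_t,hD_{y_a})$ and
$\theta,\chi$ are test functions whose product is supported in
$\zeta^{-1}(\Omega)$. Again \eqref{eq:ell} holds. We combine it with
\eqref{eq:small-t} and with
$\|h\nabla_yv\|^2\leq|\langle Pv,v\rangle|+C\|v\|^2$ to obtain
\[
\|v\|_1:=\|v\|+\|h\nabla_yv\|\leq C\|Pv\|+O(h^\infty).
\]
As $\Theta$ commutes with $V_h^a$, we have
$Pv=\Theta[P_0,\chi]u+h[I_h,\Theta]\chi u$ up to a negligible term. Thus
$\|v\|_1\leq Ch\|\tilde v\|_1+O(h^\infty)$, where $\tilde v$ is formed with
slightly larger cutoffs. By iteration $v$ is negligible, so
$\rho_0\notin\WFX(u)$.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}
The set $G=\zeta(F)\cap\Omega$ is closed in $\Omega$. We state our positive
commutator estimate as the assertion that $L$ is tangent to $G$.

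\begin{prop}\label{prop:max}
If $\psi\in C^\infty(Z;\R)$ and $\psi|_G$ has a local maximum at $z_0\in G$,
then $L\psi(z_0)=0$.
\end{prop}

\begin{proof}
Suppose that $L\psi(z_0)\neq0$. Subtracting $\psi(z_0)+|z-z_0|^2$ from $\psi$,
we find a ball $U_0\subset\Omega$ around $z_0$ such that $L\psi\neq0$ on $U_0$
and $\psi\leq-|z-z_0|^2$ on $G\cap U_0$. Take a real $\kappa\in\Cc(U_0)$ equal
to $1$ near $z_0$. For small $c_0>0$, the neighborhood
$U=U_0\cap\{\psi>-c_0\}$ of $z_0$ satisfies
$U\cap G\cap\supp(1-\kappa)=\emptyset$. We show that if $u$ is $O(h^\mu)$ on
$U$, then it is $O(h^{\mu+1/2})$ on $U$. Since $z_0\in G$, this contradicts
Lemma~\ref{lem:compare}.

Let $0<c<c_0$, let $\chi\in C^\infty(\R;\R)$ vanish exactly on $(-\infty,-c]$,
and put
\[
q=\kappa^2\int_{-\infty}^\psi\chi(s)^2\,ds,\qquad
b=\kappa\,\chi(\psi)\,|L\psi|^{1/2}.
\]
Both lie in $\Cc(U)$. Modulo $\Cc(U\setminus G)$ we have $Lq=\pm b^2$ and
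$\pa_\sigma q=eb^2$, where $e\in\Cc(Z)$ equals $\pa_\sigma\psi/|L\psi|$ on
$\supp\kappa$. Let $B_{-1}$ be formed from $b$ as $Q_{-1}$ is from $q$. The
right side of \eqref{eq:comm} is then
\[
B_{-1}\bigl(\pm1-W\Op_a(e)\bigr)B_{-1}^*+hT_1+T_2,
\]
where $T_j\in\Psi(K_j)$, $K_1\subset U$ and $K_2\subset U\setminus G$.

Apply \eqref{eq:comm} to $u$ and pair with $u$. The left side gives
$O(h^\infty)$, by \eqref{eq:Pu} and the symmetry of $P$. So does $T_2$, by
Lemma~\ref{lem:compare}. By \eqref{eq:Vsymb}, $v=B_{-1}^*u$ therefore
satisfies
\[
\|v\|^2\leq C\|v\|\,\|m_hv\|+O(h^{2\mu+1}).
\]
Lemma~\ref{lem:loc} shows first that $\|v\|=O(h^{\mu+1/2})$, and then that $u$
is $O(h^{\mu+1/2})$ on $\{b\neq0\}$. As $c$ varies these sets cover $U\cap G$,
and Lemma~\ref{lem:compare} applies on $U\setminus G$.
\end{proof}

We now return from $Z$ to phase space.

\begin{lemma}\label{lem:step}
Let $u$ be tempered and let $\rho_0\in F$ satisfy \eqref{eq:setting}. For each
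small $s_1\neq0$ there is $\xi$, with $\xi_a=(\xi_0)_a$, such that
\[
\rho(s)=(t_0+s,\,y_0+2s\xi,\,0,\,\xi)\in F
\quad\text{for all $s$ between $0$ and $s_1$.}
\]
\end{lemma}

\begin{proof}
Let $z(s)$ be the image under $\zeta$ of the free trajectory through
$\rho_0$, and let $D(s)=\operatorname{dist}(z(s),G)^2$. For small $s$ there is
a point $z'\in G$ nearest to $z(s)$. Proposition~\ref{prop:max}, with
$\psi=-|\cdot-z(s)|^2$, gives $L(z')\cdot(z(s)-z')=0$. The function $D$ is
Lipschitz, and wherever it is differentiable,
\[
D'(s)=2L(z(s))\cdot(z(s)-z')
=2\bigl(L(z(s))-L(z')\bigr)\cdot(z(s)-z')=O(D(s)).
\]
Since $D(0)=0$, we conclude that $z(s)\in G$ for all small $s$.

Thus there is $(t_0+s_1,y,0,\xi)\in F$ with image $z(s_1)$. On $\Sigma$,
\[
|y^a-2s_1\xi^a|^2=\nu-4s_1\sigma+4s_1^2(\lambda-\tau-|\xi_a|^2)
\]
is a function of $\zeta$, and it vanishes at $z(s_1)$ because $y_0^a=0$. Hence
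$y=y_0+2s_1\xi$ and $\xi_a=(\xi_0)_a$, that is, $\rho(s_1)\in F$. If
$\xi_0\in X_a$, then $|\xi|=|\xi_0|$ forces $\xi=\xi_0$. In this special case
$F$ contains the free trajectory through $\rho_0$ for short times of both
signs.

In general, consider $s\neq0$ between $0$ and $s_1$. Then
$\zeta(\rho(s))=z(s)\in\Omega$, so $\rho(s)\notin\WFX(Pu)$. If
$y_0+2s\xi\in X_b'$, then $y_0\in X_b$, and so $\xi\in X_b$. The special case
therefore applies at $\rho(s)$ whenever this point is in $F$. The set of such
$s$ is relatively open and closed, and it contains $s_1$. Finally
$\rho(0)\in F$ since $F$ is closed.
\end{proof}

We identify a broken ray with its lift $(t,y(t),0,\xi(t))$, including both
one-sided limits at each break.

\begin{thm}\label{thm:prop}
Let $u$ be tempered and let
$\rho_0=(t_0,y_0,0,\xi_0)\in\WFX(u)\setminus\WFX(Pu)$. Then $\WFh(u)$ contains
a broken ray which ends at a point equivalent to $\rho_0$, and which either
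starts in $\WFX(Pu)$ or is defined for all $t\leq t_0$. The analogous statement
holds forward in time.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:ell} and \ref{lem:step}, $F$ contains a broken ray on some
interval $(t_-,t_0]$ which ends at a point equivalent to $\rho_0$. Choose a
maximal one by Zorn's lemma. If $t_-$ is finite, the ray extends continuously
to $t_-$, and by Lemma~\ref{lem:limit} it is a broken ray on $[t_-,t_0]$. Its
initial point lies in $F$. This point also lies in $\WFX(Pu)$, for otherwise
Lemma~\ref{lem:step} would prolong the ray. The forward case is identical.
\end{proof}

For a fixed function $u(x)$, the set $\WFX(u(\cdot/h))$ records, over
$y\neq0$, the directions and external momenta at which $u$ fails to decay
rapidly. The following consequence, which is not needed below, expresses the
propagation of singularities of generalized eigenfunctions in these terms.

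\begin{cor}\label{cor:eig}
Let $u\in\Sch'(\R^n)$ and $(H-\lambda)u\in\Sch$. Up to equivalence, each point
of $\WFX(u(\cdot/h))$ with $y\neq0$ lies on a broken ray contained in this
set, which in each time direction either continues forever or reaches $y=0$.
\end{cor}

\begin{proof}
The time-independent family $u(y/h)$ is tempered by elliptic regularity, and
its image under $P$ is locally negligible in $y\neq0$. Apply
Theorem~\ref{thm:prop} in both directions.
\end{proof}

\section{The resolvent}\label{sec:res}
We estimate the resolvent by writing it as a time integral of the propagator.
Long times are handled by Theorem~\ref{thm:prop} with a smaller value of $h$.
We pass freely between $x$ and $y=hx$, which changes norms only by powers of
$h$.

A \emph{packet} is a family $f=\theta(hD_y)f^0$, where $\theta\in\Cc(\R^n)$,
$f^0$ is supported in a fixed ball $|y|\leq r_0$, and $\|f^0\|=O(h^{-N})$ for
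some $N$. Its Schwartz seminorms are polynomially bounded in $1/h$, and they
are $O(h^\infty)$ outside any larger ball.

\begin{lemma}\label{lem:time}
Let $f,f'$ be packets, and let $\gamma=\gamma_h$ be bounded in $C^\infty(\R)$
and supported in a compact interval $J$. Suppose that
\begin{equation}\label{eq:time}
\int_0^\infty\gamma(t)\,\langle e^{-it(H_h-\lambda)/h}f,f'\rangle\,dt
\end{equation}
is not $O(h^\infty)$. Then either a broken ray with duration in $J$ leads from
$\WFX(f)$ to $\WFX(f')$, or $0\in J$ and these two sets meet.
\end{lemma}

\begin{proof}
Take a real $\theta_0\in\Cc(\R)$ equal to $1$ near $0$, and let
\[
u=\theta_0(hD_t)\bigl(1_{\{t>0\}}\,e^{-it(H_h-\lambda)/h}f\bigr),\qquad
\text{so that}\quad Pu=-ih\,(\theta_0(hD_t)\delta)\otimes f.
\]
The group $e^{-itH}$ is uniformly bounded on each Sobolev space, so $u$ is
tempered. The kernel of $\theta_0(hD_t)$ decays rapidly on the scale $h$. Hence
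$\WFh(u)\subset\{t\geq0\}$, while on $\WFX(Pu)$ we have $t=0$ and
$(y,\xi)\in\WFX(f)$.

Up to $O(h^\infty)$, \eqref{eq:time} equals
$\langle u,\bar\gamma\otimes f'\rangle$. The family $\bar\gamma\otimes f'$ is
microlocalized in the compact set where $t\in J$, $\tau=0$ and
$(y,\xi)\in\WFh(f')$. So this set contains a point of $\WFh(u)$. If the point
is in $\WFX(Pu)$, we have the second alternative. Otherwise
Theorem~\ref{thm:prop} provides a backward ray. It cannot enter $t<0$, so it
starts in $\WFX(Pu)$.
\end{proof}

\begin{prop}\label{prop:res}
Let $f,f'$ be packets. Suppose that $\WFX(f)$ and $\WFX(f')$ are disjoint, and
that no broken ray leads from the first set to the second. Then
$\langle R(\lambda+i0)f,f'\rangle=O(h^\infty)$.
\end{prop}

\begin{proof}
Use the same $r_0$ for both packets and fix $T>r_0/k$. By \eqref{eq:virial},
a broken ray with both ends in $|y|\leq r_0$ has duration less than $T$. Take
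$\gamma_0\in\Cc((-1,4T))$ equal to $1$ on $[0,2T]$. Let
$\gamma_1(t)=\gamma_0(t)-\gamma_0(2t)$ for $t\geq0$, extended by zero; it is
supported in $[T,4T]$. In the formula
\[
\langle(H-\lambda-i\ep)^{-1}f,f'\rangle
=i\int_0^\infty e^{-\ep t}\langle e^{-it(H-\lambda)}f,f'\rangle\,dt
\]
insert $1=\gamma_0(ht)+\sum_{j\geq1}\gamma_1(2^{-j}ht)$, and call the resulting
terms $c_0,c_1,\dots$. By Lemma~\ref{lem:time}, the limit of $c_0$ as
$\ep\to0$ is $O(h^\infty)$. It remains to show that, for every $N$,
\[
|c_j|\leq C_N(2^{-j}h)^N\quad\text{uniformly in $h$, $j\geq1$ and $\ep>0$.}
\]
Suppose that this fails along a sequence of triples $(h,j,\ep)$, and put
$\tilde h=2^{-j}h$. Since $|c_j|$ is polynomially bounded in $1/\tilde h$, we
have $\tilde h\to0$. As functions of $\tilde hx$, the families $f,f'$ are
packets for the parameter $\tilde h$, with the same $r_0$. The functions
$e^{-\ep t/\tilde h}\gamma_1(t)$ are bounded in $C^\infty$. So
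Lemma~\ref{lem:time} yields a broken ray of duration at least $T$ with both
ends in $|y|\leq r_0$, which is impossible.
\end{proof}

\section{The Poisson operator and the scattering matrix}\label{sec:S}
Moving the center of an outgoing spherical wave to a point $z\in\R^n$
multiplies its amplitude by $e^{-ik\omega\cdot z}$. We use this to express the
Fourier transform of the kernel of $S(\lambda)$ through the resolvent between
two packets.

We begin with the WKB construction, uniformly in the center. Let $\Gamma$ be
an open convex cone with $\bar\Gamma\setminus0\subset X_0'$, so narrow that
$x\cdot x'\geq0$ for $x,x'\in\Gamma$. On $\bar\Gamma$, $V$ is a polyhomogeneous
symbol of order $-1$. Let $0<h\leq1$, $z\in\bar\Gamma$ and $|z|\leq C/h$. Write
$x=z+r\omega$, with $\omega\in\Gamma\cap\Sn$ and $r\geq1/h$. Since
$|sz+r\omega|\geq r$ for $0\leq s\leq1$, we have
$V(z+r\omega)-2k\alpha(\omega)/r=O(h^{-1}r^{-2})$, and this bound is stable
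under $r\pa_r$ and $\pa_\omega$. Hence the integral in
\[
\vartheta=\alpha(\omega)\log r-\int_r^\infty
\Bigl(\frac{V(z+s\omega)}{2k}-\frac{\alpha(\omega)}s\Bigr)\,ds
\]
is a symbol of order $0$, uniformly in $h$ and $z$. Let
$E=e^{i(kr-\vartheta)}r^{-(n-1)/2}$. As $2k\pa_r\vartheta=V$, we find
\begin{equation}\label{eq:WKB}\begin{split}
&(H-\lambda)(Ec)=E\,(-2ik\,\pa_rc+Mc),\\
&M=e^{i\vartheta}\bigl(-\pa_r^2+r^{-2}(\Delta_\omega+(n-1)(n-3)/4)\bigr)
e^{-i\vartheta}.
\end{split}\end{equation}
The operator $M$ gains $r^{-2}$ up to powers of $\log r$, so it lowers the
order of symbols by $3/2$, uniformly.

Given $\chi\in\Cc(\Gamma\cap\Sn)$, put $c_0=\chi$ and
$c_{j+1}=-(2ik)^{-1}\int_r^\infty Mc_j$. Then $c_j$ has order $-j/2$ and is
supported in $\omega\in\supp\chi$. Let $c$ be an asymptotic sum of the $c_j$,
with uniform bounds and the same support property. With $\kappa$ as in the
proof of Lemma~\ref{lem:small}, set $v^+=\kappa(hr)Ec$. Then
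\begin{equation}\label{eq:source}
(H-\lambda)v^+=f^0+O(h^\infty)\ \text{ in }\Sch,\qquad
f^0=[\Delta,\kappa(hr)]\,Ec,
\end{equation}
because the error is uniformly $O(r^{-\infty})$, with all derivatives, and is
supported in $r\geq1/h$. For fixed $z$, the function
$|x-z|-|x|+z\cdot x/|x|$ is a symbol of order $-1$. So $v^+$ is an outgoing
model wave with amplitude $\chi(\omega)e^{-ik\omega\cdot z}$, and
$v^-=\overline{v^+}$ is an incoming one with the conjugate amplitude.

Taking $z=0$, $h=1$ and a partition of unity, we obtain model waves with any
amplitude in $\Cc(C_0')$. They are unique modulo $\Sch$. Indeed, if
$(H-\lambda)(Ec)\in\Sch$ and $c$ has order $-j/2$ with $j\geq1$, then
integrating \eqref{eq:WKB} from infinity shows that $c$ has order $-(j+1)/2$.

Now let $u$ be as in \eqref{eq:Poisson}, and let $v'$ be an outgoing model wave
with amplitude $g'$. Green's formula gives the boundary pairing of \cite{M},
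\begin{equation}\label{eq:pair}
\langle u,(H-\lambda)v'\rangle
=\lim_{r\to\infty}\int_{|x|=r}
\bigl(\pa_ru\,\overline{v'}-u\,\pa_r\overline{v'}\bigr)
=2ik\,\langle S(\lambda)g,g'\rangle.
\end{equation}
Only a compact subset of $C_0'$ contributes, and the leading terms involving
the incoming part of $u$ cancel. If $g$ ranges over a bounded subset of
$\Cc(C_0')$, then $u$ is bounded in $\Sch'$, by the construction and (B).
Thus $S(\lambda):\Cc(C_0')\to\mathcal D'(C_0')$ is continuous, and it has a
Schwartz kernel $K(\omega',\omega)$.

\begin{lemma}\label{lem:S}
Let $\Gamma,\Gamma'$ be cones as above, with real cutoffs $\chi,\chi'$. Let
$p_h\to p\in\Gamma$ and $p_h'\to p'\in\Gamma'$, and put
\[
g=\chi(\omega)\,e^{ik\omega\cdot p_h/h},\qquad
g'=\chi'(\omega')\,e^{-ik\omega'\cdot p_h'/h}.
\]
If $\langle S(\lambda)g,g'\rangle$ is not $O(h^\infty)$, then a broken ray leads
from $(p+s\omega,-k\omega)$ to $(p'+s'\omega',k\omega')$ for some
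$\omega\in\supp\chi$, $\omega'\in\supp\chi'$ and $s,s'\in[1,2]$.
\end{lemma}

\begin{proof}
Let $v$ be the wave $v^-$ built from $\chi$ with center $p_h/h$, and let $v'$
be the wave $v^+$ built from $\chi'$ with center $p_h'/h$. Their amplitudes are
$g$ and $g'$. In the variable $y$, the function $v$ is $e^{-ik|y-p_h|/h}$
times a factor whose derivatives are locally bounded, uniformly in $h$. By
non-stationary phase,
\[
\WFh(v)\subset\{(p+s\omega,-k\omega):\ s\geq1,\ \omega\in\supp\chi\}.
\]
The corresponding term $f^0$ of \eqref{eq:source} has the same form and is
supported in $1\leq|y-p_h|\leq2$. Let $\theta\in\Cc(\R^n)$ equal $1$ on
$|\xi|\leq2k$. Then $(H-\lambda)v$ differs from the packet $f=\theta(hD)f^0$ by
$O(h^\infty)$ in $\Sch$. As $\Gamma\subset X_0'$, the set $\WFX(f)=\WFh(f)$ lies
in the part $s\leq2$ of the set displayed above. The same applies to $v'$ and
its packet $f'$, with the points $(p'+s'\omega',k\omega')$.

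By \eqref{eq:Poisson}, \eqref{eq:pair} and (B),
\[
2ik\,\langle S(\lambda)g,g'\rangle
=\langle v,f'\rangle-\langle R(\lambda+i0)f,f'\rangle+O(h^\infty).
\]
We have $y\cdot\xi<0$ on $\WFh(v)$ and $\WFX(f)$, and $y\cdot\xi>0$ on
$\WFX(f')$. So the first term on the right is $O(h^\infty)$, and
Proposition~\ref{prop:res} provides the ray.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $(\omega_0',\omega_0;\eta',-\eta)\in\WF(K)$, so that $(\eta',\eta)\neq0$.
Choose cones $\Gamma\ni\omega_0$ and $\Gamma'\ni\omega_0'$ as above, and $T$ so
large that
\[
p_0=T\omega_0+\eta\in\Gamma,\qquad p_0'=T\omega_0'-\eta'\in\Gamma'.
\]
Let $\chi,\chi'$ equal $1$ near $\omega_0,\omega_0'$. Regard
$(\chi'\otimes\chi)K$ as a compactly supported distribution $\tilde K$ on
$\R^{2n}$, carried by $\Sn\times\Sn$. In local coordinates this amounts to
taking the tensor product with a delta function in the two normal variables,
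so the Fourier transform is independent of the normal frequencies. Hence
$\WF(\tilde K)$ contains every covector at $(\omega_0',\omega_0)$ which
restricts to $(\eta',-\eta)$, and in particular $-(p_0',p_0)$.

The Fourier transform of $\tilde K$ is therefore not rapidly decreasing in any
conic neighborhood of $-(p_0',p_0)$. Its value at $-k(p_h',p_h)/h$ is the number
$\langle S(\lambda)g,g'\rangle$ of Lemma~\ref{lem:S}. So that lemma applies,
along a sequence $h\to0$, with $(p',p)$ as close to $(p_0',p_0)$ as we wish.
Prolong the resulting ray to all of $\R$ by straight half-lines, with $t=0$ at
its initial point.

Now let $(p',p)$ tend to $(p_0',p_0)$, and let the supports of $\chi,\chi'$
shrink to $\omega_0,\omega_0'$. By \eqref{eq:virial} all breaks occur in a
fixed bounded time interval. By the Arzel\`a--Ascoli theorem and
Lemma~\ref{lem:limit}, a subsequence of the rays converges to a broken ray. It
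comes in along $\eta+\R\omega_0$ in the direction $-\omega_0$, and leaves along
$-\eta'+\R\omega_0'$ in the direction $\omega_0'$. By Lemma~\ref{lem:sphere},
$|\eta|=|\eta'|\neq0$, and a broken geodesic of length $\pi$ joins
$(\omega_0,\eta/|\eta|)$ to $(\omega_0',\eta'/|\eta'|)$.

In particular, neither $\eta$ nor $\eta'$ vanishes anywhere on $\WF(K)$. An
operator with such a kernel extends continuously from $\mathcal E'$ to
$\mathcal D'$, and each $(\omega',\eta')\in\WF(S(\lambda)g)$ satisfies
$(\omega',\omega;\eta',-\eta)\in\WF(K)$ for some $(\omega,\eta)\in\WF(g)$
\cite[Theorems~8.2.12 and 8.2.13]{Hor}. This proves the Theorem.
\end{proof}

\end{document}
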